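# Local Temperatures of Interacting Quantum Dots Out of Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local temperature has thermodynamic meaning if the driven system behaves locally like an equilibrium system at that temperature. Such a correspondence has been derived for noninteracting quantum dots, one observable at a time, and has been tested numerically for interacting ones. We prove it for interacting systems coupled proportionally to wide-band leads. A single pair $(T^*,\mu^*)$, fixed by the leads, reproduces all local observables and correlation functions. The error is of third order in bias and temperature, and of fourth order for a symmetric junction at uniform temperature. For measurements of finite duration, the bound is explicit and independent of the interaction. In the steady state, it follows from one finite-time condition at zero temperature. This condition holds for the Anderson model at every interaction strength and for a broad class of weakly coupled molecules. The third-order error is optimal, and both the zero-current and the minimal-perturbation protocols measure $T^*$.

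**Keywords:** local temperature; quantum dot; non-equilibrium steady state; Kondo effect

## 1. Introduction

### 1.1. Plan of the paper

#### 1.1.1. Scope of the paper

A quantum dot that carries a current is not in a Gibbs state, so any temperature assigned to it needs a justification. Zhang, Zheng and Di Ventra [1] have reviewed the available definitions. The zero-current condition (ZCC) tunes a probe until it exchanges neither charge nor heat with the dot [2]. The minimal-perturbation condition (MPC) tunes it until a chosen observable is undisturbed [3,4].

Two findings of that review concern us here. The two protocols often agree. Moreover, the driven dot often obeys a *correspondence relation*: a local observable takes the value it would have in equilibrium at the measured temperature. For interacting dots, both findings rest on numerical evidence. We therefore ask:

1. Does one temperature describe all local properties of an interacting dot, and how accurately?
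2. Is that temperature unique?
3. Do the ZCC and the MPC measure it?

#### 1.1.2. Organization of the paper

Section 2 proves the correspondence relation, at finite times (Theorem 1) and in the steady state (Theorem 2). It also shows that the result is optimal (Theorem 3). Section 3 treats the two protocols (Theorem 4). Section 4 verifies the hypothesis of Theorem 2 for strongly interacting systems, and Section 5 lists the remaining problems.

### 1.2. Existing results

Ye *et al.* [5] have derived the correspondence relation for a noninteracting level, with a temperature that depends on the observable. Their numerical results show deviations near resonances and when Kondo correlations develop. Zeng *et al.* [6] have extended the derivation to noninteracting chains. Stafford [7] has obtained a zeroth law for weakly coupled broad-band probes, and Shastry and Stafford [8] have shown that the ZCC has at most one solution. Recently, Jin and Mao [9] have fitted a temperature to the state of a noninteracting dot, leaving the comparison with probes open.

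The expression for $T^*$ used below is not new. It is the hot-electron temperature of mesoscopic thermometry [10]. The same combination of bias and temperature appears in the Fermi-liquid theory of the Anderson model, which rests on Ward identities for the perturbation series or on a quasiparticle ansatz [11,12]. Rigorous steady states have been constructed for weak interactions [13]. Known error bounds for a change of a Gaussian bath grow with time and with the coupling [14].

What we add is a nonperturbative proof that $T^*$ describes the entire local state, with an optimal error that is uniform down to zero temperature.

## 2. Theoretical definition of local temperature out of equilibrium

### 2.1. General remarks

We set $\hbar=e=k_{\rm B}=1$ and measure energies from the equilibrium Fermi energy.

*The junction.* The system has $N$ fermionic modes $d=(d_1,\dots,d_N)$, spin included, and an arbitrary number-conserving Hamiltonian $H$. Lead $\alpha$ has $M$ wide-band channels and a Fermi function $f_\alpha$ with parameters $(T_\alpha,\mu_\alpha)$. Its $N\times M$ tunneling matrix is $\sqrt{\zeta_\alpha}\,w$, where $\sum_\alpha\zeta_\alpha=1$. This proportional coupling includes the single-level dot of Refs. [4,5], for which $\zeta_\alpha=\Delta_\alpha/\Delta$.

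Only the combination $b=\sum_\alpha\sqrt{\zeta_\alpha}\,b_\alpha$ of incoming fields acts on the system. In input–output form [15],

$$\dot d=i[H,d]-\tfrac12ww^\dagger d-iw\,b(t),\qquad b_{\rm out}(t)=b(t)-iw^\dagger d(t).\tag{1}$$

The field obeys $\{b_a(s),b_c^\dagger(s')\}=\delta_{ac}\delta(s-s')$. Its state $\langle\cdot\rangle_f$ is Gaussian, with

$$\langle b_c^\dagger(s')b_a(s)\rangle_f=\delta_{ac}\,c_f(s-s'),\qquad c_f(s)=\int\frac{d\omega}{2\pi}f(\omega)e^{-i\omega s},\qquad f=\sum_\alpha\zeta_\alpha f_\alpha .$$

The subscript $0$ will denote the Fermi sea, $f_0(\omega)=\theta(-\omega)$.

*The dynamics.* Let $\mathcal B(I)$ be the $C^*$-algebra generated by $b(u)=\int\bar u(s)\cdot b(s)\,ds$, with $u\in L^2(I;\mathbb C^M)$. Let $\mathcal A(I)$ be generated by $\mathcal B(I)$ and the system operators.

The evolution from $s$ to $t$ is an automorphism $\Phi_{s,t}$. For $H=0$ it is the linear canonical transformation that solves Eq. (1), and $H$ is added by a norm-convergent Dyson series. It maps system operators into $\mathcal A[s,t]$, fixes the fields outside $[s,t]$, and satisfies $\Phi_{r,t}=\Phi_{r,s}\Phi_{s,t}$. The image of each operator is norm continuous in $H$ and $w$. Composing $\Phi_{0,t}$ with the shift $b(s)\to b(s+t)$ gives the autonomous dynamics $\tau_t$. In that picture $\mathcal B[0,\infty)$ is incoming and $\mathcal B(-\infty,0]$ is outgoing.

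*Equilibrium.* The Gibbs (KMS) state of the coupled system is a bounded perturbation of the Gaussian one at $H=0$, and is a vector state in the same representation [16, Sec. 5.4.1]. On the incoming fields, and on the outgoing fields, it reduces to the Fermi–Dirac state. For $H=0$ this holds because the evolution acts on each half-line as a shift. For $H\neq0$, stationarity lets us shift the observable to infinity, where all vector states agree by Wick's theorem.

*The local temperature.* Write $f(\omega)={\rm Prob}(X>\omega)$. With probability $\zeta_\alpha$, the random energy $X$ equals $\mu_\alpha+T_\alpha\xi$. Here $\xi$ is a logistic variable, with variance $\pi^2/3$ and kurtosis $21/5$. We define $\mu^*=\mathbb EX$ and $\pi^2T^{*2}/3={\rm Var}\,X$, that is,

$$\mu^*=\sum_\alpha\zeta_\alpha\mu_\alpha,\qquad T^{*2}=\sum_\alpha\zeta_\alpha\Big[T_\alpha^2+\frac{3}{\pi^2}(\mu_\alpha-\mu^*)^2\Big].\tag{2}$$

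Let $f^*$ be the Fermi function with these parameters. We also put

$$\Omega=\max_\alpha(|\mu_\alpha|+T_\alpha),\qquad \kappa_3=\mathbb E(X-\mu^*)^3,\qquad m_4=\mathbb E(X-\mu^*)^4 .$$

Then $\mathbb E|X-\mu^*|^3\le C\Omega T^{*2}$ and $m_4\le C\Omega^4$. For two leads at equal temperature and bias $V=\mu_L-\mu_R$, one has $\kappa_3=\zeta_L\zeta_R(\zeta_R-\zeta_L)V^3$.

### 2.2. Correspondence relation at finite times

The algebra $\mathcal A[0,t]$ contains all products of system operators at times in $[0,t]$. The system may include an interacting thermometer, coupled with any strength.

**Theorem 1.** *Prepare the system in any parity-even state $\rho$, independently of the leads. For every $A\in\mathcal A[0,t]$,*

$$\big|\langle A\rangle_{\rho,f}-\langle A\rangle_{\rho,f^*}\big|\le\frac{M}{3\pi}\Big(|\kappa_3|\,t^3+1.3\,m_4t^4\Big)\|A\|.\tag{3}$$

*Proof.* We may take $A$ even. Averaging over $\rho$ does not increase its norm, so we may also take $A\in\mathcal B[0,t]$.

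Let $\partial_uA=[b(u),A\}$ and $\bar\partial_vA=[b^\dagger(v),A\}$ be graded commutators. These derivations anticommute with one another, and their norms are at most $2\|u\|$ and $2\|v\|$. Suppose the covariance $C$ of a Gaussian state changes by $\delta C=\sum_n|v_n\rangle\langle u_n|$, with $\sum_n\|u_n\|\|v_n\|<\infty$. Wick's theorem gives

$$\langle A\rangle_{C+\delta C}=\Big\langle\exp\Big(\sum_n\bar\partial_{v_n}\partial_{u_n}\Big)A\Big\rangle_C\tag{4}$$

for polynomials $A$, and hence for all $A$ by continuity.

Let $e_{\omega a}$ be the function $e^{-i\omega s}$ on the interval, in channel $a$. Replacing $g$ by $f$ changes the covariance on the interval by $\sum_a\int\frac{d\omega}{2\pi}(f-g)|e_{\omega a}\rangle\langle e_{\omega a}|$. Equation (4) therefore gives

$$\langle A\rangle_f-\langle A\rangle_g=\int K(\omega)(f-g)\,d\omega,\qquad K(\omega)=\frac1{2\pi}\sum_a\int_0^1dz\,\big\langle\bar\partial_{e_{\omega a}}\partial_{e_{\omega a}}A\big\rangle_{g+z(f-g)}.\tag{5}$$

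Center the interval at the origin. The $k$th frequency derivative of $e_{\omega a}$ then has norm at most $(t/2)^k\sqrt t$, and the Leibniz rule yields

$$|K^{(p)}(\omega)|\le\frac{2M}{\pi}\,t^{p+1}\|A\|.\tag{6}$$

Take $g=f^*$, with random energy $X^*$, and let $F'=K$. The integral in Eq. (5) equals $\mathbb EF(X)-\mathbb EF(X^*)$. Expand $F$ about $\mu^*$. The terms up to second order cancel by Eq. (2). The third central moment of $X^*$ vanishes, and the fourth is $4.2({\rm Var}X)^2\le4.2\,m_4$. The difference is thus at most

$$\tfrac16|\kappa_3|\sup|K''|+\tfrac{5.2}{24}\,m_4\sup|K'''|,$$

which gives Eq. (3). ∎

The advantage of Eq. (3) is that it contains neither $H$ nor $w$. For a symmetric junction at zero temperature, its right-hand side is below $0.01\,M(Vt)^4\|A\|$. Its limitation is the growth with $t$, which we now remove.

### 2.3. Correspondence relation in the steady state

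Let $\gamma_S$, with $S\subset\{1,\dots,2N\}$, be the unitary monomials in the Majorana operators of the system. For $S\neq\emptyset$, expand

$$\Phi_{s,t}(\gamma_S)=Y_S[s,t]+\sum_{S'\neq\emptyset}\gamma_{S'}R_{S'S}[s,t].$$

The coefficients lie in $\mathcal B[s,t]$ and have definite parity. They are obtained by applying the normalized partial trace $\mathcal E$ over the system, so their norms are at most one. The composition law becomes

$$R[r,t]=R[r,s]\,R[s,t],\qquad Y[r,t]=Y[s,t]+Y[r,s]\,R[s,t].\tag{7}$$

The matrix $R$ carries the memory of the initial state. We measure it in the Fermi sea by

$$m(t)=\max_{S\ne\emptyset}\Big(\sum_{S'\neq\emptyset}\big\langle R_{S'S}^\dagger R_{S'S}\big\rangle_0\Big)^{1/2},\qquad R=R[0,t].$$

Equivalently, $m(t)$ is the largest distance of an operator $\Phi_{0,t}(\gamma_S)$ from the lead algebra, in the seminorm $\|A\|_0=\langle\mathcal E(A^\dagger A)\rangle_0^{1/2}$.

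**Definition.** The system is *screened* if $m(t_0)<16^{-N}$ for some $t_0>0$.

This is a finite-time condition at zero temperature and zero bias, and it is open in $(H,w)$. It is modeled on asymptotic completeness for quantum Markov chains [17] and on forgetful channels [18]. Here, however, the input is the Fermi sea, whose correlations decay only as $1/t$.

**Theorem 2.** *For a screened system there are constants $L,\Omega_0,C>0$ such that the following hold for $\Omega\le\Omega_0$ and $A\in\mathcal A[0,t]$.*

*(a) Start at time $-s$ from any state whose incoming part is $\langle\cdot\rangle_f$. As $s\to\infty$, the expectation of $A$ converges exponentially to a limit $\langle A\rangle^{\rm ss}_f$ that does not depend on the initial state. If $f$ is a Fermi function with $T>0$, the limit is the Gibbs expectation in the coupled, interacting system.*

*(b) The steady state obeys*

$$\big|\langle A\rangle_f^{\rm ss}-\langle A\rangle_{f^*}^{\rm ss}\big|\le C\Big[|\kappa_3|(L+t)^3+m_4(L+t)^4\Big]\|A\|.\tag{8}$$

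*The case $t=0$ of this bound also holds for static susceptibilities, with a suitable constant.*

In particular, the reduced density matrix is within $O(\Omega^3)$ of the equilibrium one at $(T^*,\mu^*)$. The error is $O(\Omega^4)$ when $\kappa_3=0$. The heating effect itself is generically of order $\Omega^2$.

The proof rests on the near independence of well-separated time windows. We call $f$ *admissible* if $\mathbb Ee^{L|X|}\le2$. Admissible distributions form a convex set, which contains $f_0$, $f$ and $f^*$ when $\Omega L$ is small.

**Lemma.** *Let $W_1,\dots,W_n$ be intervals of length $t_0$, with centers $x_j$ at equal spacing $L\ge4t_0$. Let $f$ be admissible, and let $A_j\in\mathcal B(W_j)$ be even, with $\|A_j\|\le1$. Then*

$$\Big|\Big\langle\prod_jA_j\Big\rangle_f\Big|\le\prod_j\big(|\langle A_j\rangle_f|+\eta\big),\qquad\eta=e^{16M\sqrt{t_0/L}}-1 .$$

*Proof.* Split the covariance into its blocks within windows and a remainder $\delta C$ between windows. For $s\neq0$,

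$$c_f(s)=\frac{i}{2\pi s}\,\mathbb Ee^{-iXs}.$$

The matrix $\big((j-k)^{-r}\big)_{j\neq k}$ has norm at most $4$. This is Hilbert's inequality for $r=1$, and follows from row sums for $r\ge2$. At fixed $X$, the phases $e^{-iX(x_j-x_k)}$ conjugate this matrix by a unitary. By the Leibniz rule, the matrix $\big(c_f^{(p)}(x_j-x_k)/p!\big)_{j\ne k}$ therefore has norm at most

$$\frac{2}{\pi}L^{-p-1}\sum_{l=0}^p\frac{\mathbb E(L|X|)^l}{l!}\le2L^{-p-1}.$$

In each channel, define functions on $W_j$ by $v_{jl}(x_j+u)=L^{-1/2}(4u/L)^l$. Their norms are at most $2^{-l}\sqrt{t_0/L}$. Taylor expansion gives

$$\delta C=\sum_{x,y}G_{xy}|v_x\rangle\langle v_y|,$$

where $x$ and $y$ label window, channel and degree. Since $\binom{l+l'}{l}\le2^{l+l'}$, the block of $G$ with degrees $(l,l')$ has norm at most $2\cdot2^{-l-l'}$. Hence $\|G\|\le8/3<4$.

Because the derivations anticommute, the exponential in Eq. (4) equals

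$$\sum_{|I|=|J|}\pm\det(G_{IJ})\prod_{x\in I}\bar\partial_{v_x}\prod_{y\in J}\partial_{v_y}.$$

As usual in fermionic expansions, we bound the determinants by Hadamard's inequality, $|\det G_{IJ}|\le2^{|I|}2^{|J|}$. Each derivation then costs a factor $4\|v_x\|$.

The block-diagonal state factorizes over windows. A window on which no derivation acts contributes $|\langle A_j\rangle_f|$. All other choices in that window contribute at most

$$\prod_l\big(1+4\|v_{jl}\|\big)^{2M}-1\le\eta .\qquad∎$$

*Proof of Theorem 2.* Divide the past into cells $J_k=[-kL,-(k-1)L]$. Divide each cell into a window of length $t_0$ and a gap.

*Decay of memory.* Equations (5) and (6) apply to an entry of $R$ on one window. Since $\int|f-f_0|=\mathbb E|X|\le(\ln2)/L$, they give

$$\langle R_{S'S}^\dagger R_{S'S}\rangle_f\le m(t_0)^2+Mt_0/L .$$

Put $\beta=m(t_0)^2+Mt_0/L+\eta$, and fix $L\ge 4t_0$ so large that $q=16^N\sqrt\beta<1$.

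By Eq. (7), an entry of $R[-nL,0]$ is a sum of at most $16^{Nn}$ products $Z$. Each product has one factor from every window and every gap. The factors commute up to signs, so $Z^\dagger Z$ is the product of their commuting squared moduli. Bounding the gap factors by one and applying the Lemma, we obtain

$$\langle Z^\dagger Z\rangle_f\le\beta^n.\tag{9}$$

Further factors of norm at most one, from disjoint intervals, do not affect this bound.

*Part (a).* Take $A$ of definite parity and write $A=\sum_S\gamma_SA_S$, with $A_S\in\mathcal B[0,t]$. By Eq. (9) and the Cauchy–Schwarz inequality, the terms of $\Phi_{-s,0}(A)$ that contain a system operator contribute at most $Cq^{s/L}\|A\|$ in any allowed initial state. The remaining terms converge, by Eq. (7), to

$$\langle A\rangle_f^{\rm ss}=\langle A_\emptyset\rangle_f+\sum_{k\ge1}\sum_{S\neq\emptyset}\Big\langle\big(Y[J_k]R[J_{k-1}]\cdots R[J_1]\big)_S\,A_S\Big\rangle_f .\tag{10}$$

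The $k$th term is $O(q^k)$. A Gibbs state is stationary and has a Fermi–Dirac incoming part, so it coincides with this limit.

*Part (b).* Apply Eq. (5) to the $k$th term, which is supported on an interval of length $kL+t$. Split $u$ and $v$ over the at most $2k+1$ windows, gaps and final interval. Each piece of $\partial_u$ or $\bar\partial_v$ acts on one factor only. At most two windows therefore lose their small factor in Eq. (9), and the expectation of $\bar\partial_v\partial_u$ applied to this term is at most $Ckq^k\|u\|\|v\|\|A\|$.

Summing over $k$, we find a response kernel $K_{A,f}$ such that, for admissible $f$ and $g$,

$$\langle A\rangle_f^{\rm ss}-\langle A\rangle_g^{\rm ss}=\int_0^1\!dz\int\! d\omega\,K_{A,\,g+z(f-g)}(\omega)\,(f-g),\qquad|K_{A,f}^{(p)}|\le C_p(L+t)^{p+1}\|A\|.\tag{11}$$

The Taylor expansion used for Theorem 1 now gives Eq. (8).

A derivative with respect to a parameter in $H$ also acts on one factor at a time. It costs at most one more window and a factor $O(kL)$. Hence Eq. (11) with $t=0$ extends to static susceptibilities. ∎

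All these series converge uniformly in a neighborhood of $(H,w)$. Consequently $K_{A,f}$ and its frequency derivatives are continuous in $w$ and in $f$ (in the $L^1$ distance), uniformly in $\omega$.

Equation (9) also gives a dichotomy for every impurity: either $m(t)\ge16^{-N}$ at all times, or $m(t)$ decays exponentially.

### 2.4. Uniqueness of the local temperature

No other definition can improve on Eq. (2) for all screened systems.

**Theorem 3.** *Take three noninteracting levels at energies $-1,0,1$, each coupled to its own channel with half-width $1$. For small $\Omega$, and for every Fermi function $g$ with $(T,\mu)$ in a fixed small neighborhood of $(0,0)$,*

$$\max_i\big|\langle n_i\rangle_f^{\rm ss}-\langle n_i\rangle_g^{\rm ss}\big|\ge c\Big(|\mu-\mu^*|+|T^2-T^{*2}|+|\kappa_3|\Big)-C\Omega^4,\qquad c>0.$$

*Proof.* The system is screened, because each $d_i(t)$ retains only $e^{-t}$ of its initial amplitude. We have $\langle n_i\rangle_f^{\rm ss}=\mathbb EF_i(X)$, where $F_i'$ is the Lorentzian of level $i$.

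At zero frequency, the vectors $\pi(F_i',F_i'',F_i''')$ are $(1,0,-2)$ and $(\frac12,\pm\frac12,\frac12)$. They are linearly independent, and they remain so at $\mu^*$.

Put $\delta=\mu-\mu^*$, $v=\pi^2T^2/3$ and $v^*=\pi^2T^{*2}/3$. Taylor expansion about $\mu^*$ bounds the left-hand side from below by

$$c\big(|\delta|+|\delta^2+v-v^*|+|\delta^3+3\delta v-\kappa_3|\big)-C(\delta^4+v^2+\Omega^4).$$

Now use $v^2\le2v^{*2}+2(v-v^*)^2$. For small $\delta$ and $v$, the higher-order terms are absorbed by $|\delta|$ and $|v-v^*|$, which proves the claim. ∎

The third cumulant is thus an error that no choice of reference state removes. Any reference state that attains $O(\Omega^3)$ must have $\mu=\mu^*+O(\Omega^3)$ and $T^2=T^{*2}+O(\Omega^3)$.

## 3. Measurement of the local temperature

We attach a weak wide-band probe, with tunneling matrix proportional to $w$ and Fermi function $f_p$. Its parameters are $(T_p,\mu_p)$ and its random energy is $X_p$.

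*Zero-current condition.* Put $D=w^\dagger d$ and define the spectral function

$$\varrho_f(\omega)=\frac1{2\pi}\sum_a\int dt\,e^{i\omega t}\big\langle\{D_a(t),D_a^\dagger\}\big\rangle_f^{\rm ss}\ \ge0 .$$

For proportional coupling, the Meir–Wingreen formula [19] and the conservation of charge and energy put the ZCC in the standard form

$$\int\omega^k\varrho_f(\omega)\,(f_p-f)\,d\omega=0,\qquad k=0,1.\tag{12}$$

*Minimal-perturbation condition.* Following Refs. [4,5], set $\mu_p=\mu^*$. Let $O_p$ be the value of a Hermitian system observable or static susceptibility $O$ in the presence of the probe. One requires

$$\sum_\alpha\zeta_\alpha O_p(T_\alpha,\mu_\alpha)-O_p(T_p,\mu^*)$$

to vanish at first order in the probe coupling.

If the probe has a share $z$ of the total coupling, the incoming distribution is $f+z(f_p-f)$. The change of total coupling affects all terms equally at first order. By Eq. (11) and the continuity of the kernel, the condition is therefore

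$$\int K_{O,f}(\omega)\,(f_p-f)\,d\omega=0.\tag{13}$$

Equation (11) also shows that in equilibrium at $\mu=0$,

$$O(T)=O(0)+\tfrac{\pi^2}{6}K_{O,0}'(0)\,T^2+o(T^2).$$

We call $O$ *thermosensitive* if this $T^2$ coefficient is nonzero.

**Theorem 4.** *Let the system be screened, $T^*>0$, and $\Omega$ small.*

*(a) If $\varrho_0(0)>0$, the ZCC has a solution. Every solution satisfies $\mu_p=\mu^*+O(\Omega T^{*2})$ and $T_p=T^*[1+O(\Omega)]$.*

*(b) If $O$ is thermosensitive, the MPC has a solution in a fixed range $0\le T_p\le T_1$. Every solution in that range satisfies $T_p=T^*[1+O(\Omega)]$.*

*Proof.* (a) Only $R$ contributes to the anticommutator in $\varrho_f$. By Eq. (9), its expectation decays exponentially, uniformly in $f$. Hence $\varrho_f$ has uniformly bounded derivatives. By Eq. (11) and dominated convergence, it tends uniformly to $\varrho_0$ as $\Omega\to0$. It is thus bounded below by a positive constant on a fixed interval around $\mu^*$.

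Put $y=\omega-\mu^*$ and define $F_k$ by $F_k'=y^k\varrho_f$ and $F_k(\mu^*)=0$. Equation (12) is equivalent to $\mathbb EF_k(X_p)=\mathbb EF_k(X)$ for $k=0,1$. Since $c\min(y^2,1)\le F_1\le Cy^2$, any solution obeys

$$\mathbb E\min\big((X_p-\mu^*)^2,1\big)\le CT^{*2}.$$

With probability at least $1/(1+e)$, we have $|X_p-\mu^*|\ge|\mu_p-\mu^*|+T_p$. It follows that $|\mu_p-\mu^*|+T_p\le CT^*$.

Next, we have the expansions

$$F_1=\tfrac12\varrho_f(\mu^*)y^2+O(|y|^3),\qquad F_0=\varrho_f(\mu^*)y+\tfrac12\varrho_f'(\mu^*)y^2+O(|y|^3).$$

The third absolute moments of $X-\mu^*$ and $X_p-\mu^*$ are both $O(\Omega T^{*2})$. With $v_p=\mathbb E(X_p-\mu^*)^2$ and $v^*={\rm Var}X$, the two equations take the form

$$(\mu_p-\mu^*,\;v_p-v^*)=\Xi(\mu_p,v_p),\qquad|\Xi|\le C\Omega T^{*2}.$$

This gives the stated estimates. On the box $|\mu_p-\mu^*|\le\sqrt{v^*}/2$, $|v_p-v^*|\le v^*/2$, the map $\Xi$ is continuous and obeys the same bound. Brouwer's theorem then provides a solution.

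(b) For $T_p\le T_1$, with $T_1$ small, $f_p$ is admissible. Taylor expansion turns Eq. (13) into

$$\tfrac{\pi^2}{6}K_{O,f}'(\mu^*)\,(T_p^2-T^{*2})+O(\Omega T^{*2}+T_p^3)=0 .$$

The coefficient stays away from zero as $\Omega\to0$. For small $T_1$, this first gives $T_p\le CT^*$ and then the stated estimate. The left-hand side changes sign between $T^*/2$ and $2T^*$, so a solution exists. ∎

The restrictions in (b) match the anomalies seen numerically. The MPC can have several solutions [6]. For the susceptibility of a noninteracting level, $K_{O,0}$ is proportional to the derivative of a Lorentzian. Thermosensitivity then fails at $|\epsilon_d|=\Delta/\sqrt3$, close to the anomaly found near $\epsilon_d=-0.7\Delta$ at finite bias [5].

## 4. Applications to strongly interacting systems

It remains to check that the hypothesis of Theorems 2 and 4 holds beyond weak interactions.

### 4.1. Local temperature of Kondo systems

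**Proposition 5.** *The Anderson model, $H=\sum_{\sigma=\pm}(\epsilon_d+\sigma h)n_\sigma+Un_\uparrow n_\downarrow$ with $w=\sqrt{2\Delta}\,\mathbb 1$, is screened for all $\epsilon_d,h,U$ and $\Delta>0$.*

The check combines a commutator estimate of Lieb–Robinson type [20] with an exchange relation of Yang–Baxter type. The latter reflects the known integrability of the model [21,22].

*Proof.* Call a dot *forgetful* if all entries of $R[0,t]$ tend to zero in operator norm. This implies screening. By Eq. (7), it suffices that all entries have norm below $1/16$ at one time.

*Step 1: $|U|<\Delta$.* Let $\gamma$ be a Majorana operator of the dot at time zero, and put $Z_\sigma=\{d_\sigma(t),\gamma\}$. The incoming field drops out of Eq. (1), leaving

$$\dot Z_\sigma=-\big[\Delta+i(\epsilon_d+\sigma h)+iUn_{-\sigma}(t)\big]Z_\sigma+iU\,[n_{-\sigma}(t),\gamma]\,d_\sigma(t).$$

The first term is a damping combined with a unitary left multiplication. For the second, $(1-n)d^\dagger=0$ gives

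$$\|[n,\gamma]\|=\|(1-n)\gamma n\|=\|(1-n)\{\gamma,d^\dagger\}d\|\le\|\{d,\gamma\}\|.$$

Grönwall's inequality yields $\|Z_\sigma\|\le2e^{-(\Delta-|U|)t}$. All graded commutators of initial with evolved system operators therefore vanish as $t\to\infty$, and so does $R$.

*Step 2: exchanging two dots.* Take two dots with the same $h$ and with

$$U_1\Delta_1=U_2\Delta_2,\qquad2\epsilon_1+U_1=2\epsilon_2+U_2 .$$

Feed the output of dot 1, with modes $a_\sigma$, into dot 2, with modes $c_\sigma$. This cascade [15] is a system of the form (1), with couplings $\sqrt{2\Delta_1}$ and $\sqrt{2\Delta_2}$ and with

$$H_{12}=H_1(a)+H_2(c)+iJ\sum_\sigma(a_\sigma^\dagger c_\sigma-c_\sigma^\dagger a_\sigma),\qquad J=\sqrt{\Delta_1\Delta_2}.$$

The variable $c$ cancels from the equation for $a$, so the upstream dot evolves as if it were alone.

Put $x=\sqrt{\Delta_1/(\Delta_1+\Delta_2)}$ and $y=\sqrt{1-x^2}$. Define modes $A_\sigma,B_\sigma$ by $a=xA-yB$ and $c=yA+xB$. Only $A$ couples to the lead. Let

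$$p_0=A_\downarrow A_\uparrow,\qquad p_1=A_\downarrow B_\uparrow+B_\downarrow A_\uparrow,\qquad p_2=B_\downarrow B_\uparrow,\qquad u=U_1x^2=U_2y^2 .$$

Since $a_\downarrow a_\uparrow=x^2p_0-xyp_1+y^2p_2$ and $c_\downarrow c_\uparrow=y^2p_0+xyp_1+x^2p_2$, the two interactions add up to

$$u\Big[p_0^\dagger p_0+p_1^\dagger p_1+\Big(\frac{y^4}{x^2}+\frac{x^4}{y^2}\Big)p_2^\dagger p_2\Big]+\Big[u\,p_0^\dagger p_2+xy(U_2-U_1)\,p_1^\dagger p_2+{\rm h.c.}\Big].$$

Here $p_1^\dagger p_2=\sum_\sigma A_\sigma^\dagger B_\sigma n^B_{-\sigma}$.

The terms of $H_{12}$ that conserve the number of $B$ electrons are symmetric under $1\leftrightarrow2$. The other terms are

$$\sum_\sigma A_\sigma^\dagger B_\sigma\big[z_-(1-n^B_{-\sigma})+z_+n^B_{-\sigma}\big]+u\,p_0^\dagger p_2+{\rm h.c.},\qquad z_\pm=iJ\pm\tfrac12xy(U_2-U_1).$$

Reversing the cascade only interchanges $z_+$ and $z_-$, which have equal modulus. Let $\mathcal U$ multiply the states with exactly one $B$ electron by $z_-/z_+$. Then $\mathcal U$ commutes with $A$ and with the lead, and

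$$H_{21}=\mathcal UH_{12}\,\mathcal U^\dagger,\qquad\|\mathcal U-1\|\le\frac{|U_2-U_1|}{\Delta_1+\Delta_2}.$$

*Step 3: continuation.* Consider the family $(sU,\Delta/s)$ at fixed $2\epsilon_d+U$ and $h$. By Step 1, its member at some small $s_0>0$ is forgetful.

Take $s_1,s_2\in[s_0,1]$ and suppose that dot 1 is forgetful. The upstream modes of the reversed cascade are $a'=yA-xB$. Uniformly on this interval,

$$\|\mathcal U^\dagger\gamma_S(a')\,\mathcal U-\gamma_S(a)\|\le C|s_1-s_2| .$$

The two cascade evolutions are conjugate under $\mathcal U$. Therefore

$$\limsup_{t\to\infty}\big\|\Phi^{(2)}_{0,t}(\gamma_S(a'))-Y_S^{(1)}[0,t]\big\|\le C|s_1-s_2| .$$

Since $Y^{(1)}_S$ is a lead operator, dot 2 is forgetful whenever $C|s_1-s_2|<1/16$. Finitely many steps reach $s=1$. ∎

The correspondence relation (8) thus holds in the Kondo regime with no further assumption. The deviations reported there [5] were computed at finite bias. In the wide-band model they must be $O(\Omega^3)$ at low energy when the reference state is chosen by Eq. (2).

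### 4.2. Weakly coupled molecules

Integrability is not needed in general. Write the tunneling Hamiltonian as $i\lambda\sum_{a=1}^{2M}g_a\xi_a$. The $\xi_a$ are the Hermitian fields $(b+b^\dagger)/\sqrt2$ and $(b-b^\dagger)/(i\sqrt2)$ of each channel. The $g_a$ are Hermitian and linear in $d,d^\dagger$. Decompose $g_a=\sum_\nu g_{a\nu}$, where $[g_{a\nu},H]=\nu g_{a\nu}$, so that $g_{a\nu}$ lowers the energy by $\nu$.

**Proposition 6.** *Suppose that $H$ has a nondegenerate ground state $|0\rangle$ and that $g_{a0}=0$ for all $a$. Suppose also that no nonzero vector orthogonal to $|0\rangle$ is annihilated by all $g_{a\nu}$ with $\nu>0$. Then the system is screened for all sufficiently small $\lambda>0$.*

In words, no tunneling transition lies at the Fermi energy, and every excited state decays by the golden rule. The number of orbitals and the interactions are arbitrary.

*Proof.* Put $P=|0\rangle\langle0|$ and $Q=1-P$, and shift the ground-state energy to zero.

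*Step 1: relaxation.* This is a weak-coupling estimate in the spirit of Davies [23], adapted to correlations that decay as $1/t$. Start from the maximally mixed system state and the Fermi sea.

Insert a form factor $e^{-|\omega|/2\Lambda}$ in the tunneling. The lead correlation function becomes $c_\Lambda(u)=[2\pi(iu+1/\Lambda)]^{-1}$. Wick's theorem, applied to the convergent Dyson series, gives the exact identity

$$\frac{d\langle H(t)\rangle}{dt}=2\lambda^2\,{\rm Re}\sum_a\int_0^tc_\Lambda(u)F_a(u)\,du,\qquad F_a(u)=\big\langle[g_a,H](t)\;g_a(t-u)\big\rangle .$$

For a system operator $O$ and bounded $u$, we have, uniformly in $\Lambda$,

$$\|\tau_u(O)-e^{iHu}Oe^{-iHu}\|\le C\lambda\sqrt u\,\|O\|.\tag{14}$$

For $H=0$, this holds because the survival amplitude of each mode is $1+O(\lambda^2u)$. The Dyson series in $H$ extends it to all $H$.

The value $F_a(0)$ is real, because $g_a^2$ is a scalar. Thus ${\rm Im}F_a(u)=O(\sqrt u)$. As $\Lambda\to\infty$, the one-particle propagators converge strongly, so the Heisenberg operators converge in norm. In the limit,

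$$\frac{d\langle H(t)\rangle}{dt}=\lambda^2\sum_a\Big[\frac12F_a(0)+\frac1\pi\int_0^t{\rm Im}F_a(u)\,\frac{du}u\Big].$$

Write $F_a(u)=\sum_{\nu\neq0}e^{i\nu u}G_{a\nu}(u)$, where $e^{i\nu u}G_{a\nu}$ is the contribution of $g_{a\nu}(t-u)$. By Eq. (14), $G_{a\nu}$ changes by $O(\lambda\sqrt{|u-u'|})$ over bounded distances.

Replacing $G_{a\nu}(u)$ by $G_{a\nu}(0)$ changes the integral by $O(\lambda\ln(2+t))$. For $u\le1$ this is immediate. For $u\ge1$, put $\varphi(u)=[G_{a\nu}(u)-G_{a\nu}(0)]/u$ and shift $u$ by the half-period $\pi/|\nu|$, which reverses the sign of $e^{i\nu u}$. The estimate then follows from $|\varphi|\le C\lambda$ and $|\varphi(u)-\varphi(u+\pi/|\nu|)|\le C\lambda/u$.

Extending the remaining integral to infinity, we obtain

$$\frac{d\langle H(t)\rangle}{dt}=\lambda^2\langle\mathcal D(t)\rangle+O\Big(\lambda^3\ln(2+t)+\frac{\lambda^2}{1+t}\Big),$$

where $\mathcal D$ is a fixed system operator. Since $\int_0^\infty\sin(\nu u)\,du/u=\frac\pi2{\rm sgn}\,\nu$, the part of $\mathcal D$ that commutes with $H$ is

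$$-\sum_a\sum_{\nu>0}\nu\,g_{a\nu}^\dagger g_{a\nu}\le-cH,\qquad c>0 .$$

The inequality is the decay hypothesis. Now integrate with the weight $e^{-c\lambda^2(t-s)}$. The oscillating parts of $\mathcal D$ contribute $O(\lambda)$, again by Eq. (14) and a half-period shift. Hence

$$\langle H(t)\rangle\le Ce^{-c\lambda^2t}+C\lambda\ln(2+t).$$

Fix $t=\lambda^{-3}$. Every even positive operator satisfies $A\le4^N\mathcal E(A)$, because $\mathcal E(A)$ is the average of the $4^N$ operators $\gamma_SA\gamma_S^\dagger$. Consequently there is $\delta=\delta(\lambda)\to0$ such that

$$\Psi(\tau_tQ)\le\delta\quad\text{for every state }\Psi\text{ whose incoming part is the Fermi sea.}\tag{15}$$

Complex conjugation reverses time, exchanges incoming and outgoing fields, and preserves the hypotheses. We may therefore also assume that $\Psi(\tau_{-t}Q)\le\delta$ whenever the outgoing part of $\Psi$ is the Fermi sea.

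*Step 2: loss of memory.* Let $\Psi$ be a weak limit of Gibbs states at $\mu=0$ as $T\to0$. It is stationary, and both its incoming and outgoing parts are the Fermi sea. In particular, $\Psi(Q)\le\delta$.

The state $\Psi(\gamma_S^\dagger\,\cdot\,\gamma_S)$ has the same outgoing part. With $Z=\Phi_{0,t}(\gamma_S)$, stationarity and the reversed bound give $\Psi(Z^\dagger QZ)\le\delta$.

Expand $Z=\sum_{ij}|i\rangle\langle j|Z_{ij}$ in a system basis of definite parity, and put $W=\sum_{i\neq0}Z_{i0}^\dagger Z_{i0}$. Then $0\le W\le1$ and $(QZP)^\dagger(QZP)=PW$. Since $QZP=QZ-QZQ$,

$$\langle W\rangle_0=\Psi(PW)+\Psi(QW)\le(2\sqrt\delta)^2+\delta=5\delta .$$

Let primes denote translation to $[t,2t]$, so that $\Phi_{0,2t}(\gamma_S)=\Phi_{0,t}(Z')$. Apply $\Phi_{0,t}$ to the identity

$$Z'-Z'_{00}=Z'Q+QZ'P-Z'_{00}Q .$$

This map fixes $Z'_{00}$ and $W'$. By Eq. (15), the first and last terms have seminorm $\|\cdot\|_0$ at most $\sqrt\delta$. The middle term has seminorm at most $\langle W'\rangle_0^{1/2}\le\sqrt{5\delta}$. Thus $m(2t)\le5\sqrt\delta$, which is below $16^{-N}$ for small $\lambda$. ∎

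## 5. Summary and perspectives

We can now answer the three questions of Section 1 for proportionally coupled wide-band leads.

1. One pair $(T^*,\mu^*)$ describes all local properties up to $O(\Omega^3)$. This holds for every interacting system at finite times, and for every screened system in the steady state.
2. No other pair achieves a better order in general.
3. The ZCC, and the MPC with any thermosensitive observable, measure $T^*$ with relative error $O(\Omega)$.

These results have limitations. Some restriction on the couplings is necessary, since two isolated levels attached to different leads keep different chemical potentials. Finite bandwidths were not treated. We have not compared $\Omega_0$ with the Kondo temperature, nor proved screening for underscreened or overscreened impurities, where we expect it to fail. Finally, the bounds cover correlations only over times short compared with $1/\Omega$. They do not cover temperatures extracted from zero-frequency noise, which may well differ from $T^*$.
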